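\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\B{{\mathcal B}}
\def\a{\alpha}
\def\e{\varepsilon}
\def\la{\lambda}

\begin{document}

\title[An elementary proof of the Buff--Ch\'eritat theorem.]
{An Elementary Proof of the Buff--Ch\'eritat Continuity Theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be Yoccoz's Brjuno function and let $r(\a)$ be the conformal
radius of the Siegel disk of $z\mapsto e^{2i\pi\a}z+z^2$. Buff and
Ch\'eritat showed, by combining parabolic explosion with renormalization,
that $\Phi+\log r$ is the restriction of a continuous function on $\R$.

We give a short proof which needs neither technique, and which does not
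assume the earlier bounds on $\Phi+\log r$. Its main step compares the
leading coefficient at a parabolic point with the conformal radius of a
lemniscate, by means of one explicit quadratic differential and Jensen's
formula. A single estimate then covers all irrational numbers.
\end{abstract}

\maketitle

\section{Introduction.}

Let $\a$ be irrational, with continued fraction approximants $p_n/q_n$
($q_0=1$). Writing $\{\cdot\}$ for the fractional part, put $\a_0=\{\a\}$,
$\a_{n+1}=\{1/\a_n\}$, $\beta_{-1}=1$ and $\beta_n=\a_0\cdots\a_n$.
All fractions are in lowest terms, with positive denominator.

\begin{definition}
The Brjuno function and its partial sums are
\[
\Phi(\a)=\sum_{k\geq0}\beta_{k-1}\log\frac1{\a_k}
\quad\text{and}\quad
\Phi_n(\a)=\sum_{k=0}^n\beta_{k-1}\log\frac1{\a_k}.
\]
The set of irrationals with $\Phi(\a)<\infty$ is denoted by $\B$.
\end{definition}

\begin{definition}
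For real $\a$, let $P_\a(z)=e^{2i\pi\a}z+z^2$. If $P_\a$ has a Siegel disk
around $0$, then $r(\a)$ is its conformal radius at $0$. If not, $r(\a)=0$.
\end{definition}

Yoccoz \cite{y} showed that $r(\a)>0$ exactly when $\a\in\B$, and that
$\Phi+\log r$ has a lower bound on $\B$. Buff and Ch\'eritat obtained an
upper bound \cite{bc1} (see \cite{bc3} for a second proof). In \cite{bc2}
they established the following statement, which Marmi \cite{ma} had
predicted.

\begin{theorem}[Buff--Ch\'eritat]\label{main}
There is a continuous function $\Upsilon:\R\to\R$ which is equal to
$\Phi+\log r$ on $\B$.
\end{theorem}

Their proof is the only one we know of. Its upper estimates use parabolic
explosion, and through it the Yoccoz inequality, external rays, holomorphic
motions and a relative Schwarz lemma. Its lower estimates refine the
renormalization of Yoccoz and P\'erez-Marco, and distinguish three classes
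of irrational numbers. Cheraghi and Ch\'eritat \cite{cc} later proved, with
near-parabolic renormalization, that $\Upsilon$ is $1/2$-H\"older on numbers
of high type.

In this article we prove theorem \ref{main} without any of these tools. We
use basic complex analysis and three textbook items, stated in appendix
\ref{app}: properties of continued fractions, Koebe's estimates, and
Fatou's theorem on parabolic basins. The results of \cite{y} and \cite{bc1}
quoted above are not assumed. They come out of the proof.

Several ideas are borrowed. Balancing the mass of a quadratic differential
against that of its push-forward near a parabolic point is Epstein's method
\cite{e}, and the local computation in lemma \ref{push} is his. The closest
recent work is Geyer's proof \cite{g} that the Brjuno condition is optimal
for rational maps; see also Okuyama \cite{o}. Both authors compare the terms
of the Brjuno series with the decay of the radii of nested domains of
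non-escaping points. Geyer also uses the fact that a small decay makes the
map close to a rotation (compare lemma \ref{decay}), and he has a second
proof by almost invariant quadratic differentials. The comparison of $r(\a)$
with parabolic coefficients comes from Ch\'eritat's thesis \cite{c}, which
builds on work of Jellouli, and proposition \ref{cauchy} is in that spirit.
Proposition \ref{linear} is a form of Yoccoz's lower bound. Proofs of that
bound without renormalization are given in \cite{cm}, \cite{g} and \cite{k},
and the last one, like ours, removes Taylor coefficients along the
approximants. The vector field in section \ref{rat} is the one used in
\cite{bc2}. Our contribution is the sharp estimate of proposition \ref{key}
and the deduction of continuity from it.

\section{Statement of results.}

We write $\D_s=\{|z|<s\}$ and $\D=\D_1$. The letter $C$ stands for universal
constants, and ``large'' means larger than a universal constant.

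\subsection{The main estimate.}

For each rational $p/q$, Fatou's theorem gives
\begin{equation}\label{A}
P_{p/q}^{\circ q}(z)=z+Az^{q+1}+O(z^{q+2})
\quad\text{with}\quad A=A(p/q)\neq0.
\end{equation}

\begin{definition}
For $p/q$ rational and $\a$ irrational, we set
\[
\ell(p/q)=-\frac1q\log|A(p/q)|
\quad\text{and}\quad
T_n(\a)=\sum_{k\geq n}\frac1{q_k}\log\frac{q_{k+1}}{q_k}.
\]
\end{definition}

\begin{theorem}\label{est}
If $\a\in\B$ and $q_n$ is large, then $r(\a)>0$ and
\[
\bigl|\Phi(\a)+\log r(\a)-\Phi_{n-1}(\a)-\ell(p_n/q_n)\bigr|
\leq Cq_n^{-1/25}.
\]
\end{theorem}

\subsection{The values of $\Upsilon$.}

At every irrational $\a$, in $\B$ or not, we will find
\begin{equation}\label{valirr}
\Upsilon(\a)=\lim_{n\to\infty}\bigl(\Phi_{n-1}(\a)+\ell(p_n/q_n)\bigr).
\end{equation}
For $\a=p/q$, the sequence $(\a_k)$ ends with a term $\a_m=0$. Put
$\Phi_{\rm trunc}(p/q)=\sum_{k<m}\beta_{k-1}\log(1/\a_k)$. We will recover
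the value found in \cite{bc2}:
\begin{equation}\label{valrat}
\Upsilon(p/q)=\Phi_{\rm trunc}(p/q)+\ell(p/q)+\frac1q\log\frac{2\pi}q.
\end{equation}

\begin{remark}
At irrationals outside $\B$, the article \cite{bc2} expresses $\Upsilon$
through periodic points. Formula (\ref{valirr}) takes the place of that
expression, which we do not reprove.
\end{remark}

\subsection{Strategy of the proof.}

Since $\Phi=\Phi_{n-1}+T_n+O(1/q_n)$ by (\ref{tail}), theorem \ref{est}
amounts to the two inequalities
\begin{align}
\log r(\a)&\geq\ell(p_n/q_n)-T_n(\a)-Cq_n^{-1/25},\label{lower}\\
\log r(\a)&\leq\ell(p_n/q_n)-T_n(\a)+Cq_n^{-1/25}.\label{upper}
\end{align}
We work with charts in which the polynomial is almost a rotation. In section
\ref{charts} we show that the radius of such a chart gives a lower bound for
$\ell$ at a rational parameter, and for $r$ at a Brjuno parameter. In
section \ref{seckey} we construct a chart for $P_{p/q}$ of radius almost
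$e^{\ell(p/q)}$. In section \ref{secineq}, using the chart of $p_n/q_n$ at
the parameter $\a$ gives (\ref{lower}). Using the chart of $p_{k+1}/q_{k+1}$
at the parameter $p_k/q_k$, and summing over $k$, gives (\ref{upper}).
Theorem \ref{main} is deduced in section \ref{secmain}.

\section{Almost linearizing charts.}\label{charts}

\subsection{Definitions.}

In this section $\a$ is real and $\la=e^{2i\pi\a}$.

\begin{definition}
A chart is a univalent map $h:\D\to\C$ with $h(0)=0$. Its radius is
$\rho(h)=|h'(0)|$, and its defect at $\a$ is
\[
E_\a(h)=\sup_{0<|z|<1}
\frac{(1-|z|)^4}{\rho(h)\,|z|}\,\bigl|P_\a(h(z))-h(\la z)\bigr|.
\]
\end{definition}

The Riemann map of a Siegel disk is a chart of radius $r(\a)$ and defect
$0$. Replacing $\a$ by a real $\a'$ changes $P_\a(h(z))-h(\la z)$ by
$(\la'-\la)h(z)+h(\la z)-h(\la'z)$, where $\la'=e^{2i\pi\a'}$. So Koebe's
estimates (\ref{koebe}) give
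\begin{equation}\label{transfer}
E_{\a'}(h)\leq E_\a(h)+6\pi|\a-\a'|.
\end{equation}

\begin{lemma}\label{conj}
Assume $0<\e\leq1/32$, $M\geq1$ and $E_\a(h)\leq\e^9/M$. Set
$g(z)=h((1-\e)z)$. Then the germ $f=g^{-1}\circ P_\a\circ g$ extends
holomorphically to $\D$, where $|f(z)-\la z|\leq\e^2/M$.
\end{lemma}

\begin{proof}
Let $|z|<1-\e$ and $\rho=\rho(h)$. By (\ref{koebe}), the function
$w\mapsto h^{-1}(w)-\la z$ is defined on the disk of center $h(\la z)$ and
radius $\rho\e^2/16$. It is bounded by $2$ and vanishes at the center. The
point $P_\a(h(z))$ is within $\rho\e^5|z|/M$ of the center. Schwarz's lemma
gives
\[
|h^{-1}\circ P_\a\circ h(z)-\la z|\leq32\e^3|z|/M\leq\e^2|z|/M,
\]
and it remains to rescale.
\end{proof}

\subsection{Charts at a rational number.}

\begin{proposition}\label{cauchy}
Assume $0<\e\leq1/32$, $M\geq q$ and $E_{p/q}(h)\leq\e^9/M$. Then
\[
\log\rho(h)\leq\ell(p/q)-\frac1q\log\frac Mq+C\e.
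\]
\end{proposition}

\begin{proof}
Take $f$ and $g$ from lemma \ref{conj}. For $|z|\leq1-\e$ and $j\leq q$,
induction shows that $f^{\circ j}(z)$ is defined and that
$|f^{\circ j}(z)-\la^jz|\leq j\e^2/M<\e$. In particular
$|f^{\circ q}(z)-z|\leq q/M$. By (\ref{A}), the coefficient of $z^{q+1}$ in
$f^{\circ q}$ is $Ag'(0)^q$. Cauchy's inequality gives
$|A|\rho(h)^q(1-\e)^{2q+1}\leq q/M$. Now take logarithms.
\end{proof}

\subsection{Charts at a Brjuno number.}

We will linearize by making one polynomial change of variable for each
approximant.

\begin{lemma}\label{step}
Let $0<\e\leq1/32$, $0<\tau<1$ and $q\geq2$, and assume $|\la^j-1|\geq1/q$
for $0<j<q$. Let $f(z)=\la z+O(z^2)$ be holomorphic on $\D$, with
$|f(z)-\la z|\leq\e^2/q$. Then there is a holomorphic map $G:\D\to\D$ with
$G(0)=0$ and $G'(0)=(1-5\e)\tau$, such that the germ
$\tilde f=G^{-1}\circ f\circ G$ extends holomorphically to $\D$ and
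satisfies $|\tilde f(z)-\la z|\leq4\tau^q$ there.
\end{lemma}

\begin{proof}
Write $f(z)-\la z=u(z)=\sum_{j\geq2}u_jz^j$, so that $|u_j|\leq\e^2/q$. Let
$H(z)=z+\sum_{j=2}^qb_jz^j$ solve $f(H(z))=H(\la z)+O(z^{q+1})$. This means
that $(\la^j-\la)b_j$ is the coefficient of $z^j$ in $u\circ H$, which
involves only $b_2,\dots,b_{j-1}$. Put $s=1-2\e$ and
$\sigma_m=\sum_{j=2}^m|b_j|s^j$. We have $\sigma_1=0$, and if
$\sigma_{m-1}<\e$ and $m\leq q$, then
\[
\sigma_m\leq q\sum_{j\geq2}|u_j|(s+\sigma_{m-1})^j
\leq\e^2\sum_{j\geq2}(1-\e)^j<\e.
\]
Hence $|H(z)-z|<\e$ for $|z|\leq s$. By Rouch\'e's theorem, $H$ has a
holomorphic inverse $\D_{1-3\e}\to\D_s$. Since $f\circ H$ maps $\D_{1-5\e}$
into $\D_{1-3\e}$, the map $F=H^{-1}\circ f\circ H$ is defined on
$\D_{1-5\e}$. The function $F(z)-\la z$ is bounded by $2$ and is
$O(z^{q+1})$. Put $\kappa=(1-5\e)\tau$. By Schwarz's lemma,
$|F(\kappa z)-\la\kappa z|\leq2\tau^{q+1}\leq4\kappa\tau^q$ on $\D$. We
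take $G(z)=H(\kappa z)$.
\end{proof}

\begin{proposition}\label{linear}
Assume $\a\in\B$, $q_n\geq32$, $0<\e\leq1/32$ and $E_\a(h)\leq\e^9/q_n$.
Then $r(\a)>0$ and
\[
\log r(\a)\geq\log\rho(h)-T_n(\a)-C\e-Cq_n^{-1/2}.
\]
\end{proposition}

\begin{proof}
Put $\e_n=\e$ and, for $k\geq n$,
\[
\e_{k+1}=1/q_k\quad\text{and}\quad\tau_k=(4q_k^2q_{k+1})^{-1/q_k},
\quad\text{so that}\quad4\tau_k^{q_k}=\e_{k+1}^2/q_{k+1}.
\]
Lemma \ref{conj} provides $g$ and $f_n=f$. In view of (\ref{divisor}), we
can apply lemma \ref{step} successively with $(\e_k,\tau_k,q_k)$. We obtain
maps $G_k:\D\to\D$ and $f_{k+1}=G_k^{-1}\circ f_k\circ G_k$, with
$|f_k(z)-\la z|\leq\e_k^2/q_k$ on $\D$ for all $k\geq n$.

The maps $\Psi_k=g\circ G_n\circ\cdots\circ G_k$ send $\D$ into the bounded
set $g(\D)$. They satisfy $P_\a\circ\Psi_k=\Psi_k\circ f_{k+1}$ near $0$,
hence on $\D_{1/2}$. A subsequence converges to a bounded map $\Psi$ on
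$\D$ with $\Psi(0)=0$ and $P_\a(\Psi(z))=\Psi(\la z)$. Moreover
\[
\log|\Psi'(0)|=\log\bigl((1-\e)\rho(h)\bigr)-T_n(\a)
+\sum_{k\geq n}\Bigl(\log(1-5\e_k)-\frac{\log(4q_k^3)}{q_k}\Bigr),
\]
and the last sum is $O(\e+q_n^{-1/2})$ by (\ref{geom}). So $\Psi$ linearizes
$P_\a$. The domain $\Psi(\D)$ is bounded and invariant, and therefore lies
in the Siegel disk. By Schwarz's lemma, $r(\a)\geq|\Psi'(0)|$.
\end{proof}

\section{A large chart at a parabolic parameter.}\label{seckey}

The next result says that proposition \ref{cauchy} is nearly sharp. This is
where it matters that the polynomial has only one critical point.

\begin{proposition}\label{key}
For every rational $p/q$ with $q$ large, there is a chart $h_{p/q}$ with
\[
E_{p/q}(h_{p/q})\leq q^{-7/5}
\quad\text{and}\quad
\log\rho(h_{p/q})\geq\ell(p/q)-q^{-1/5}.
\]
\end{proposition}

In this section, $P=P_{p/q}$ and $\zeta=e^{2i\pi p/q}$. From
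$|P(z)|\leq|z|+|z|^2$ we get
\begin{equation}\label{slow}
P(\D_{1/(x+1)})\subset\D_{1/x}\quad\text{for all }x>0.
\end{equation}
The polynomial $\phi=\frac1q\sum_{j=0}^{q-1}\zeta^{-j}P^{\circ j}$ is
tangent to the identity at $0$, and
\begin{equation}\label{phi}
\phi\circ P=\zeta\phi+\frac\zeta q(P^{\circ q}-z)
=\zeta\phi+\frac{\zeta A}q\phi^{q+1}+O(z^{q+2}).
\end{equation}

\subsection{A quadratic differential.}

Let $\omega=(\phi')^2/\phi^{q+2}$ and
\[
W(z)=z^{-q-2}(1+c_1z+\dots+c_qz^q).
\]
Here $c_1,\dots,c_{q-1}$ are the Taylor coefficients of $z^{q+2}\omega$, and
$c_q$ is chosen so that $W$ vanishes at the critical point $-\zeta/2$. The
push-forward of $W\,dz^2$ has coefficient
\[
P_*W(w)=\sum_{P(z)=w}\frac{W(z)}{P'(z)^2}.
\]

\begin{lemma}\label{push}
We have $P_*W(w)=W(w)-A/w^2$.
\end{lemma}

\begin{proof}
By (\ref{phi}) and its derivative,
\[
(\omega\circ P)(P')^2
=\omega\cdot\Bigl(1+\frac{2(q+1)-(q+2)}qAz^q+O(z^{q+1})\Bigr)
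=\omega+\frac A{z^2}+O(1/z).
\]
The function $u=W-\omega$ has at most a double pole at $0$, so
$(u\circ P)(P')^2=u+O(1/z)$. Add the two relations and divide by $(P')^2$.
For $z$ near $0$ and $w=P(z)$, we get
\[
W(z)/P'(z)^2=W(w)-A/w^2+O(1/w).
\]
The other preimage $-\zeta-z$ of $w$ makes a bounded contribution to $P_*W$.
Thus $P_*W-W+A/w^2$ has at most a simple pole at $0$.

Globally, $P_*W(w)=\bigl(W(z)+W(-\zeta-z)\bigr)/(4w+\zeta^2)$. The numerator
is a rational function of $w$. It is finite for $w\neq0$, it is $O(1/w)$ at
infinity, and it vanishes at $w=-\zeta^2/4$ by the choice of $c_q$. So
$w\,(P_*W-W+A/w^2)$ is entire and tends to $0$ at infinity. It is therefore
zero.
\end{proof}

\subsection{The mass of the differential.}

For a Borel set $X$, let $\mu(X)=\iint_X|W|\,dx\,dy$.

\begin{lemma}\label{mass}
If $q$ is large and $0\leq N\leq q^2$, then
\[
\mu\bigl(\{3<|P^{\circ N}|<4\}\bigr)\leq Cq^2\bigl(|A|+e^{-q^2/2}\bigr).
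\]
\end{lemma}

\begin{proof}
Put $s=e^{-q^2}$, $V_n=\{|P^{\circ n}|<4\}$ and
\[
D=\{z:\ |P^{\circ j}(z)|<s\text{ for }0\leq j<q\}.
\]
We have $|P(z)|\geq6$ when $|z|\geq3$. So $V_{N+1}\subset V_N$, and the set
in the statement lies in $V_N\setminus V_{N+1}$. By (\ref{slow}),
$\D_{s/2}\subset D\subset V_{N+1}$.

The triangle inequality and a change of variable give
$\iint_X|P_*W|\leq\mu(P^{-1}(X))$. Take $X=V_N\setminus D$, which is
contained in $\D_4\setminus\D_{s/2}$. By lemma \ref{push},
\[
\mu(V_N\setminus D)\leq\mu\bigl(V_{N+1}\setminus P^{-1}(D)\bigr)
+2\pi|A|\log(8/s).
\]
Subtracting the finite quantity $\mu(V_{N+1}\setminus D)$, we obtain
\begin{equation}\label{balance}
\mu(V_N\setminus V_{N+1})\leq\mu\bigl(D\setminus P^{-1}(D)\bigr)+Cq^2|A|.
\end{equation}

Because $s$ is so small, crude bounds suffice for the remaining term. By
(\ref{slow}), $P^{\circ q}$ and $\phi$ are bounded by $1$ on $\D_{1/(q+1)}$.
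Their coefficients of degree $j$ thus have modulus at most $(q+1)^j$. For
$|z|\leq q^{-4}$ it follows that $\phi(z)/z$ and $\phi'(z)$ are within
$Cq^{-2}$ of $1$, so that $|z^{q+2}\omega|\leq2$. Hence $|c_j|\leq2q^{4j}$
for $j<q$, and then $|c_q|\leq q^{5q}$. Consequently, for $q$ large and
$0<|z|\leq s$,
\[
|W(z)|\leq2|z|^{-q-2}
\quad\text{and}\quad
|P^{\circ q}(z)-z|\leq\eta:=(|A|+\sqrt s)\,s^{q+1}\leq s/q.
\]
A point of $D\setminus P^{-1}(D)$ satisfies $|z|<s\leq|P^{\circ q}(z)|$, so
it belongs to the annulus $s-\eta\leq|z|<s$. Therefore
\[
\mu\bigl(D\setminus P^{-1}(D)\bigr)
\leq2\pi s\eta\cdot2(s-s/q)^{-q-2}\leq C(|A|+\sqrt s).
\]
With (\ref{balance}), this proves the lemma.
\end{proof}

\subsection{Lemniscates.}

Fix $R\in[3,4]$ and let $U_n=\{|P^{\circ n}|<R\}$. The critical orbit is
bounded, so it stays in $\overline\D_2$. The $U_n$ are therefore decreasing
Jordan domains with analytic boundaries, and $P:U_n\to U_{n-1}$ is proper of
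degree $2$. Let $h_n:\D\to U_n$ be the Riemann map with $h_n(0)=0$ and
$h_n'(0)=\rho_n>0$. It extends conformally across the unit circle. Put
$d_n=\log(\rho_{n-1}/\rho_n)>0$. By (\ref{slow}), $U_N$ contains
$\D_{1/(N+1)}$, so
\begin{equation}\label{sumd}
d_1+\dots+d_N\leq\log(4N+4).
\end{equation}
The map $B_n=h_{n-1}^{-1}\circ P\circ h_n$ is a Blaschke product of degree
$2$, with $B_n(0)=0$ and $B_n'(0)=\zeta e^{-d_n}$.

\begin{lemma}\label{decay}
For $n\geq1$, we have $E_{p/q}(h_n)\leq8d_ne^{d_n}$.
\end{lemma}

\begin{proof}
Let $F:\D\to\D$ be holomorphic, with $F(0)=0$ and $F'(0)=\zeta e^{-d_n}$.
The function $v(z)=1-F(z)/(\zeta z)$ has positive real part, and
$0<v(0)\leq d_n$. Hence $|v(z)|\leq2d_n/(1-|z|)$. This applies to $B_n$ and
to $I(z)=h_{n-1}^{-1}(h_n(\zeta z))$. So $B_n(z)$ and $I(z)$, which lie in
$\overline\D_{|z|}$, are at distance at most $4d_n|z|/(1-|z|)$. Their images
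under $h_{n-1}$ are $P(h_n(z))$ and $h_n(\zeta z)$. By (\ref{koebe}), these
are at distance at most $8d_n\rho_{n-1}|z|/(1-|z|)^4$.
\end{proof}

We denote by $\langle u\rangle$ the mean value of $u$ on the unit circle.

\begin{lemma}\label{jensen}
For $N\geq2$, we have
$\bigl\langle\log|(P^{\circ N})'\circ h_N|\bigr\rangle\leq C\sqrt{N\log N}$.
\end{lemma}

\begin{proof}
The zeros of $B_n$ are $0$ and a point $a$ with $|a|=e^{-d_n}$. Its critical
point $c\in\D$ is their hyperbolic midpoint, so $|a|=2|c|/(1+|c|^2)$. Thus
\[
1/|c|=e^{d_n}\bigl(1+\sqrt{1-e^{-2d_n}}\bigr).
\]
The function $P'\circ h_n$ has modulus $1$ at $0$, and its only zero is a
simple one at $c$. Jensen's formula gives
\[
\langle\log|P'\circ h_n|\rangle=\log(1/|c|)\leq d_n+\sqrt{2d_n}.
\]
By the chain rule,
\[
(P^{\circ n})'\circ h_n
=(P'\circ h_n)\cdot\bigl((P^{\circ(n-1)})'\circ h_{n-1}\circ B_n\bigr).
\]
Since $B_n(0)=0$, we have $\langle u\circ B_n\rangle=\langle u\rangle$ for
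continuous $u$ (extend $u$ harmonically to $\D$). The mean in the statement
is thus at most $\sum_{n=1}^N(d_n+\sqrt{2d_n})$. We conclude with
(\ref{sumd}) and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of proposition \ref{key}.}

Take $N=\lceil q^{3/2}\rceil$. Polar coordinates in the variable
$P^{\circ N}(z)$ give
\[
\mu\bigl(\{3<|P^{\circ N}|<4\}\bigr)=\int_3^4J(R)\,dR,
\quad\text{where}\quad
J(R)=\int_{|P^{\circ N}|=R}\frac{|W|}{|(P^{\circ N})'|}\,|dz|.
\]
By lemma \ref{mass}, we can choose $R$ with
$J(R)\leq Cq^2(|A|+e^{-q^2/2})$. We use the lemniscates associated with this
$R$.

The function $z^{q+2}W(h_N(z))h_N'(z)$ is holomorphic on $\overline\D$, with
value $\rho_N^{-q-1}$ at $0$. By subharmonicity,
$\langle\log|(W\circ h_N)h_N'|\rangle\geq-(q+1)\log\rho_N$. The concavity of
the logarithm and lemma \ref{jensen} now give
\[
\log\frac{J(R)}{2\pi}
\geq\Bigl\langle\log
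\frac{|(W\circ h_N)\,h_N'|}{|(P^{\circ N})'\circ h_N|}\Bigr\rangle
\geq-(q+1)\log\rho_N-Cq^{3/4}\sqrt{\log q}.
\]
As $\rho_N\leq4$, we deduce that
\[
\log\bigl(|A|+e^{-q^2/2}\bigr)\geq-q\log\rho_N-Cq^{3/4}\sqrt{\log q}.
\]
The right side is at least $-Cq$. For large $q$ this forces
$|A|\geq e^{-q^2/2}$, and the left side is then at most $\log(2|A|)$.
Dividing by $q$, we get $\log\rho_N\geq\ell(p/q)-q^{-1/5}$ for large $q$.

By (\ref{sumd}), some $n\in\{1,\dots,N\}$ has $d_n\leq Cq^{-3/2}\log q$. Let
$h_{p/q}=h_n$. Its radius is at least $\rho_N$, and by lemma \ref{decay} its
defect is at most $q^{-7/5}$ for large $q$. \qed

\section{Proof of inequalities (\ref{lower}) and (\ref{upper}).}
\label{secineq}

Let $\a\in\B$ and let $q_n$ be large. For $k\geq n$, write
$\ell_k=\ell(p_k/q_k)$ and $\e_k=q_k^{-1/25}$. Then $\e_k\leq1/32$ and
\[
q_k^{-2/5}+6\pi/q_k\leq\e_k^9.
\]

\subsection{The lower bound.}

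Let $h=h_{p_n/q_n}$. By (\ref{transfer}),
$E_\a(h)\leq q_n^{-7/5}+6\pi/q_n^2\leq\e_n^9/q_n$. Propositions
\ref{linear} and \ref{key} give $r(\a)>0$ and inequality (\ref{lower}).

\subsection{The upper bound.}

Let $k\geq n$, and let $h$ be either $h_{p_{k+1}/q_{k+1}}$ or the Riemann map
of the Siegel disk of $P_\a$. Both $p_{k+1}/q_{k+1}$ and $\a$ are within
$1/(q_kq_{k+1})$ of $p_k/q_k$. So in both cases (\ref{transfer}) gives
\[
E_{p_k/q_k}(h)\leq q_{k+1}^{-7/5}+\frac{6\pi}{q_kq_{k+1}}
\leq\frac{\e_k^9}{q_{k+1}}.
\]
Proposition \ref{cauchy} with $M=q_{k+1}$, together with proposition
\ref{key}, yields
\[
\max\bigl(\ell_{k+1},\log r(\a)\bigr)
\leq\ell_k-\frac1{q_k}\log\frac{q_{k+1}}{q_k}+C\e_k.
\]
Add the bounds on $\ell_{k+1}$ for $n\leq k<m$ to the bound on $\log r(\a)$
for $k=m$. By (\ref{geom}),
\[
\log r(\a)\leq\ell_n-\sum_{k=n}^m\frac1{q_k}\log\frac{q_{k+1}}{q_k}+C\e_n.
\]
Letting $m\to\infty$ proves (\ref{upper}), and with it theorem \ref{est}.
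\qed

\begin{remark}
The last argument only requires that $\a$ be irrational with $r(\a)>0$. So
it also proves Yoccoz's theorem that $r(\a)>0$ implies $\a\in\B$.
\end{remark}

\section{Proof of theorem \ref{main}.}\label{secmain}

We show that for each $x\in\R$, the function $\Phi+\log r$ has a finite
limit $\Upsilon(x)$ as $\a\to x$ in $\B$, the value $\a=x$ being allowed
when $x\in\B$. Since $\B$ is dense, $\Upsilon$ is then a continuous
extension.

\subsection{Irrational numbers.}

Let $x$ be irrational, and let $p_n/q_n$ be an approximant to $x$ with $q_n$
large. All irrationals close enough to $x$ have the same $n$-th approximant,
and $\Phi_{n-1}$ is continuous at $x$. By theorem \ref{est},
\[
\limsup_{\a\to x,\ \a\in\B}
\bigl|\Phi(\a)+\log r(\a)-\Phi_{n-1}(x)-\ell(p_n/q_n)\bigr|
\leq Cq_n^{-1/25}.
\]
The right side tends to $0$ as $n\to\infty$. By Cauchy's criterion the limit
exists, and it is given by (\ref{valirr}).

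\subsection{Rational numbers.}\label{rat}

We fix an arbitrary rational $p/q$, on which the symbols $O$ and $o$ may now
depend. Let $\zeta$, $A$ and $\phi$ be as in (\ref{phi}), which holds for
every $q\geq1$.

\begin{lemma}\label{neighbor}
As $q'\to\infty$ among the fractions with $|p'/q'-p/q|=1/(qq')$,
\[
\ell(p'/q')=\ell(p/q)+\frac1q\log\frac{2\pi}{q'}+o(1).
\]
\end{lemma}

\begin{proof}
Put $t=p'/q'-p/q$ and $\la=\zeta e^{2i\pi t}$. Choose $\delta$ with
$A\delta^q=-2i\pi qt$. We must show that $\ell(p'/q')=\log|\delta|+o(1)$.
By (\ref{phi}) and analytic dependence on $t$,
\[
\phi\circ P_{p'/q'}\circ\phi^{-1}(z)
=\la z+\frac{\zeta A}qz^{q+1}+O(z^{q+2})+O(tz^2).
\]
In the coordinate $w=\phi/\delta$, the map $P_{p'/q'}$ therefore becomes
\begin{equation}\label{field}
F_t(w)=\zeta\bigl(w+2i\pi t\,w(1-w^q)\bigr)+o(t),
\end{equation}
uniformly on compact subsets of $\C$. The function $K(z)=z(1+z^q)^{-1/q}$ is
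univalent and unbounded on $\D$, satisfies $K(\zeta z)=\zeta K(z)$, and
solves
\begin{equation}\label{ode}
zK'=K(1-K^q).
\end{equation}
No other germ $z+O(z^2)$ solves (\ref{ode}), because the equation determines
the Taylor coefficients recursively.

\smallskip\noindent{\bf Lower bound.}
Fix $\theta\in\,]0,1[$. By (\ref{field}) and (\ref{ode}),
$F_t(K(z))=K(\la z)+o(t)$ uniformly on $\D_\theta$. For small $t$, the map
$h(z)=\phi^{-1}(\delta K(\theta z))$ is thus a chart of radius
$\theta|\delta|$, and $P_{p'/q'}(h(z))-h(\la z)=o(t\delta)$ uniformly on
$\D$. This difference vanishes at $0$, so Schwarz's lemma gives
$E_{p'/q'}(h)=o(1/q')$. For any fixed $\e\in\,]0,1/32]$, proposition
\ref{cauchy} eventually applies at $p'/q'$ with $M=q'$, and gives
$\ell(p'/q')\geq\log(\theta|\delta|)-C\e$. We can take $\theta$ arbitrarily
close to $1$ and $\e$ arbitrarily small.

\smallskip\noindent{\bf Upper bound.}
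Let $h=h_{p'/q'}$. Its defect at $p'/q'$ is at most $(q')^{-7/5}=o(t)$. By
proposition \ref{key}, it is enough to prove that
$\limsup\rho(h)/|\delta|\leq1$. Suppose instead that
$\rho(h)\geq\theta|\delta|$ along a sequence, for some $\theta>1$. The maps
$z\mapsto\delta^{-1}h(\delta z/h'(0))$ are univalent on $\D_\theta$ and
tangent to the identity at $0$. After extraction, they converge to a
holomorphic map $G$ on $\D_\theta$. Since $\delta^{-1}\phi(\delta w)\to w$,
the maps
\[
G_t(z)=\delta^{-1}\phi\circ h\bigl(\delta z/h'(0)\bigr)
\]
also converge to $G$. The bound on the defect gives
$F_t(G_t(z))=G_t(\la z)+o(t)$, locally uniformly on $\D_\theta$. The $F_t$
are uniformly Lipschitz on compact sets, so we may iterate:
\[
F_t^{\circ q}(G_t(z))=G_t(e^{2i\pi qt}z)+o(t).
\]
By (\ref{field}), $F_t^{\circ q}(w)=w+2i\pi qt\,w(1-w^q)+o(t)$. Subtract
$G_t(z)$, divide by $2i\pi qt$ and pass to the limit. We find that $G$
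solves (\ref{ode}). Hence $G=K$ on $\D$. This is absurd, since $G$ is
bounded on $\D$ and $K$ is not.
\end{proof}

Now let $\a\in\B$ tend to $p/q$ from one side. The continued fraction of
$\a$ eventually begins with one of the two expansions $[a_0;\dots,a_m]$ and
$[a_0;\dots,a_m-1,1]$ of $p/q$. So $p/q=p_n/q_n$ for a fixed
$n\in\{m,m+1\}$, while $\a_n\to0$ and $q_{n+1}\to\infty$. For $k<m$, the
number $\a_k$ tends to the corresponding term for $p/q$. If $n=m+1$, then
$\a_m\to1$. On either side, therefore,
$\Phi_{n-1}(\a)\to\Phi_{\rm trunc}(p/q)$. By (\ref{cf}), we have
$\beta_{n-1}=1/q+O(\a_n)$ and $1/\a_n=q_{n+1}/q+O(1)$. Hence
\[
\Phi_n(\a)=\Phi_{\rm trunc}(p/q)+\frac1q\log\frac{q_{n+1}}q+o(1).
\]
Theorem \ref{est} at the index $n+1$ and lemma \ref{neighbor} give
\begin{align*}
\Phi(\a)+\log r(\a)&=\Phi_n(\a)+\ell(p_{n+1}/q_{n+1})+o(1)\\
&=\Phi_{\rm trunc}(p/q)+\ell(p/q)+\frac1q\log\frac{2\pi}q+o(1).
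\end{align*}
The limit is the same on both sides and is given by (\ref{valrat}). Theorem
\ref{main} is proved. \qed

\begin{remark}
Being continuous and $1$-periodic, $\Upsilon$ is bounded. This gives back
the bounds on $\Phi+\log r$ of \cite{y} and \cite{bc1}.
\end{remark}

\appendix

\section{Classical facts.}\label{app}

\subsection{Continued fractions.}

See \cite{kh}. With $q_{-1}=0$ and $a_{k+1}=\lfloor1/\a_k\rfloor$, we have
\begin{equation}\label{cf}
q_{k+1}=a_{k+1}q_k+q_{k-1}
\quad\text{and}\quad
\beta_{k-1}=\frac1{q_k+\a_kq_{k-1}}.
\end{equation}
The number $\a$ lies between $p_k/q_k$ and $p_{k+1}/q_{k+1}$, which differ
by $1/(q_kq_{k+1})$. For $0<j<q_k$, the distance from $j\a$ to $\Z$ is at
least $\beta_{k-1}\geq1/(2q_k)$, so
\begin{equation}\label{divisor}
|e^{2i\pi j\a}-1|\geq1/q_k.
\end{equation}
Since $q_{k+2}\geq2q_k$, for each $c>0$ we have
\begin{equation}\label{geom}
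\sum_{k\geq n}q_k^{-c}\leq\frac2{1-2^{-c}}\,q_n^{-c}.
\end{equation}
By (\ref{cf}), $|\beta_{k-1}-1/q_k|\leq\a_k/q_k$, and both $1/\a_k$ and
$q_{k+1}/q_k$ lie in $[a_{k+1},a_{k+1}+1]$. Therefore
\begin{equation}\label{tail}
\Bigl|\beta_{k-1}\log\frac1{\a_k}-\frac1{q_k}\log\frac{q_{k+1}}{q_k}\Bigr|
\leq\frac{\a_k\log(1/\a_k)+\log2}{q_k}\leq\frac2{q_k}.
\end{equation}

\subsection{Koebe's estimates.}

See \cite[\S1.3]{p}. If $h$ is univalent on $\D$, with $h(0)=0$ and
$|h'(0)|=\rho$, then for all $z\in\D$,
\begin{equation}\label{koebe}
\begin{gathered}
|h(z)|\leq\frac{\rho|z|}{(1-|z|)^2},\qquad
|h'(z)|\leq\frac{2\rho}{(1-|z|)^3},\\
\operatorname{dist}\bigl(h(z),\partial h(\D)\bigr)
\geq\frac{\rho(1-|z|)^2}{16}.
\end{gathered}
\end{equation}

\subsection{Fatou's theorem.}

See \cite[\S10]{mi}. Suppose that a polynomial $P$ of degree at least $2$
fixes $0$ with multiplier $e^{2i\pi p/q}$. Then $P^{\circ q}(z)-z$ vanishes
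at $0$ to order exactly $\nu q+1$ for some $\nu\geq1$, and at least $\nu$
critical points have orbits converging to $0$. For $P_{p/q}$, this gives
(\ref{A}) and shows that the critical orbit is bounded.

\end{document}
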